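# A short proof of Chi's non-existence theorem for cohomogeneity one Einstein metrics with two summands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chi showed that a double disk bundle whose principal orbit has two isotropy summands carries no invariant Einstein metric once its structure constant reaches an explicit threshold. We give a short proof, with the same threshold and the same dimensions, that can be checked by hand. It rests on two linear differential inequalities.

## 1. Introduction

Let $S^p=\mathsf H/\mathsf K\to \mathsf G/\mathsf K\to \mathsf G/\mathsf H$ be a compact homogeneous sphere fibration. Assume that the isotropy summands $\mathfrak h/\mathfrak k$ and $\mathfrak g/\mathfrak h$ are irreducible and inequivalent, of dimensions $p=d_1$ and $q=d_2$. Put $n=p+q$, and let $M$ be the associated double disk bundle.

We recall the standard form of the Einstein equation; see [EW] and [C1, §2]. An invariant metric on $M$ has the form
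$$dt^2+f_1(t)^2\,g_0|_{\mathfrak h/\mathfrak k}+f_2(t)^2\,g_0|_{\mathfrak g/\mathfrak h},\qquad 0\le t\le T,$$
where $f_1,f_2$ are smooth, $f_1>0$ on $(0,T)$, $f_2>0$ on $[0,T]$, and
$$f_1(0)=f_1(T)=0,\qquad \dot f_1(0)=-\dot f_1(T)=1,\qquad \dot f_2(0)=\dot f_2(T)=0. \tag{1}$$
The background metric $g_0$ is normalized so that the principal orbits have Ricci eigenvalues
$$r_1=\frac{p-1}{f_1^2}+A\frac{f_1^2}{f_2^4},\qquad r_2=\frac{q-1}{f_2^2}-\frac{2p}{q}A\frac{f_1^2}{f_2^4}.$$
This defines the structure constant $A\ge0$. With $x_i=\dot f_i/f_i$, the equation $\mathrm{Ric}=\Lambda g$ becomes
$$\dot x_i=-(px_1+qx_2)x_i+r_i-\Lambda,\qquad p\dot x_1+q\dot x_2=-px_1^2-qx_2^2-\Lambda. \tag{2}$$

**Theorem.** *Let $p,q\ge2$ be integers with $n\ge 6$ and $(p,q)\ne(2,4)$. If*
$$A\ \ge\ \Psi:=\frac{(4(p-1)n^2+q^2)(3n+p)}{(2n^2+n+p)^2p^2}\cdot\frac{q(q-1)^2}{4(p-1)},$$
*then (1)–(2) has no solution. In particular, $M$ admits no $\mathsf G$-invariant Einstein metric.*

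**Previous results.** Böhm [B1, Theorem 3.1] proved non-existence for
$$A\ge A_B:=\frac{q(q-1)^2}{4(p-1)(n+p)};$$
see also [B2]. The range $\Psi\le A<A_B$ is Chi's theorem [C2, Theorem 1.1]. It includes the $\mathrm{Spin}(9)$-action on $\mathbb{OP}^2\#\overline{\mathbb{OP}}{}^2$. For small $A$, Einstein metrics do exist [C1, C3].

The only earlier proof I know for the range $\Psi\le A<A_B$ is the Maple-assisted one in [C2]. It divides phase space into three regions and follows the roots of two families of quadratics using resultants and discriminants. It also needs a third-order analysis at a degenerate exit set, local analysis from [C1], and an appendix of polynomial sign estimates.

**What is new.** The threshold $\Psi$ is Chi's; the contribution here is the proof.

- We eliminate $\Lambda$ and cut the solution at the first principal orbit that is itself Einstein. One linear differential inequality on each side gives a contradiction. The algebra reduces to Lemmas 1 and 2, and nothing is quoted beyond (1)–(2).
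- The proof holds for every real $A\ge\Psi$. It therefore also covers the two-function subsystems discussed in [C2].
- It closes a gap in the argument of [C2] for $p=2$. The proof of Theorem 1.1 there uses $\Psi>q(q-1)^2/\big(p^2(pq-q+4)\big)$. For $p=2$ the right side equals $A_B$, so this inequality fails whenever $[\Psi,A_B)$ is nonempty. For example, $(p,q)=(2,5)$ gives $\Psi=25415/11449<20/9=A_B$.

Two ideas are borrowed. Looking at the first critical point of $f_1/f_2$ and using time reversal follows Böhm and Chi. The function $\Phi$ in §4 is a modification of Chi's barrier $P$ from [C1, C2].

## 2. Reduction

Suppose that (1)–(2) has a solution. Put $N=n-1$ and $l=f_1^2/f_2^2$. Let a prime denote $f_2\,\frac{d}{dt}$, and define
$$y=\dot f_2,\qquad z=f_2(x_1-x_2),\qquad H=pz+ny,\qquad h=pz+Ny,\qquad D=Ny^2-pz^2,$$
$$u=\frac{Al}{q},\qquad r=f_2^2r_2=q-1-2pu,\qquad \rho=f_2^2(r_1-r_2)=\frac{p-1}{l}+qu-r .$$
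Thus $H/f_2=px_1+qx_2$ is the mean curvature, and $l'=2lz$. By (2),
$$\frac{d}{dt}\big(px_1+(q-1)x_2\big)=-px_1(x_1-x_2)-r_2.$$
Together with the difference of the equations for $\dot x_1$ and $\dot x_2$, this gives a system without $\Lambda$:
$$z'=\rho-hz,\qquad h'=D-r,\qquad r'=-4puz,\qquad \rho'=-2z(\rho+r-2nu). \tag{3}$$

The function $f_1^pf_2^qx_1$ vanishes at both ends, and its $t$-derivative is $f_1^pf_2^q(r_1-\Lambda)$. Since $r_1>0$, Rolle's theorem gives $\Lambda>0$. By (2), the mean curvature is then strictly decreasing.

Choose an interior maximum point of $l$; there $z=0$. After replacing $t$ by $T-t$ if necessary, we may assume that $H\ge0$ at this point. Since $z\to+\infty$ as $t\to0$, the function $z$ has a first zero $t_0$. On $(0,t_0)$ we then have $z>0$, $H>0$ and $nh=NH+pz>0$.

At $t_0$ we have $\rho=z'\le0$. By (3), the pair $(z,\rho)$ solves a linear homogeneous system with continuous coefficients on $(0,T)$. It is not identically zero, so $z$ and $\rho$ cannot vanish together. Hence $\rho(t_0)<0$. Since $\rho+r>0$, we get $r(t_0)>0$, and since $r$ decreases on $(0,t_0]$, it is positive there. In summary,
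$$z,\ H,\ h,\ r,\ u>0\quad\text{on }(0,t_0). \tag{4}$$

Finally, $l$ increases on $(0,t_0]$, and $\rho$ is a convex function of $l$ that tends to $+\infty$ as $l\to0$. So there is $t_1\in(0,t_0)$ with
$$\rho>0\ \text{ on }(0,t_1),\qquad \rho(t_1)=0,\qquad \rho<0\ \text{ on }(t_1,t_0].$$

Set
$$\mu=1-\frac{n}{pN},\qquad \mu_2=\frac{q}{5pN},\qquad \mu_1=\mu-\mu_2 .$$
In §4 we show that $r>\mu_1h^2$ at $t_1$. In §5 we show that this is impossible.

## 3. Two algebraic lemmas

Define
$$k=\frac{4pnN}{3n+p},\qquad e=\frac{k-q}{(k+2p)^2}.$$
We have $k\ge2n$, because this is equivalent to $(2p-3)n\ge3p$. Also
$$k-q=\frac{4(p-1)n^2+q^2}{3n+p},\qquad k+2p=\frac{2p(2n^2+n+p)}{3n+p}. \tag{5}$$
So the hypothesis $A\ge\Psi$ says exactly that $(p-1)A/q\ge e(q-1)^2$. It is used in the following form.

**Lemma 1.** *If $d:=r-ku>0$, then $u\rho\ge ed^2$. In particular, $u\ge r/k$ wherever $\rho\le0$.*

*Proof.* Since $q-1=r+2pu=d+(k+2p)u$,
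$$u\rho=\frac{(p-1)A}{q}-u(r-qu)\ \ge\ e\big(d+(k+2p)u\big)^2-u\big(d+(k-q)u\big)=ed^2+\frac{k-2n}{k+2p}\,ud.\qquad\square$$

**Lemma 2.** *Let $y,z>0$. Put $a=\frac65q(p-1)$, $b=\frac45(q+5)$, and*
$$L=pz+\Big(p+\frac{3q}5\Big)y,\qquad W=Hh-\frac kp\,yL,\qquad X=\frac1{p-1}\Big(a\frac{h}{pz}+b\frac Lh\Big).$$
*Then $W>0$ and $p^2eWX>L^2$.*

*Proof.* Write $Z=pz$ and $\lambda=p+\frac34q$, so that $k/p=nN/\lambda$. Expanding gives
$$W=ZL+\Big(\frac{3q}{20}-\frac{q(q-4)}{16\lambda}\Big)yZ+\frac{3q}{20}\cdot\frac n\lambda\, Ny^2.$$
Since $\frac34q<\lambda<n$, it follows that
$$W\ge ZL+\delta yh>0,\qquad\text{where }\ \delta=\frac{3q}{20}-\frac{q-2}{12}=\frac{2q+5}{30}.$$
Let $\zeta=Z/h\in(0,1)$, so that $Ny/Z=1/\zeta-1$. Multiplying out and dropping one positive term,
$$\frac{(p-1)WX}{L^2}\ >\ \Sigma:=\frac{ah}L+b\zeta+\frac{ah^2}{NL^2}\,\delta\Big(\frac1\zeta-1\Big).$$

On the other hand, (5) gives
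$$\frac{p-1}{p^2e}=\theta\,\frac{(2n+1+p/n)^2}{3n+p}<\theta\Big(\frac43n+1\Big),\qquad\text{where }\ \theta=\frac{4(p-1)n^2}{4(p-1)n^2+q^2}<1 .$$
Here we used $(1+p/n)^2<4$ and $n+3p+4\le\frac43pn$, which holds for $n\ge6$ and $p\ge2$. It remains to show that $\Sigma\ge\theta(\frac43n+1)$.

*Case $p\ge3$.* We have $L-h=(1-\frac25q)y\le y/5\le h/25$. Also $q(p-1)\ge2(n-3)$, because $(p-3)(q-2)\ge0$. Hence $ah/L\ge2.3(n-3)$ and $ah^2/L^2\ge2(n-3)\ge N$. Since $b\ge5.6$ and $\delta\ge0.3$, the AM–GM inequality gives
$$\Sigma\ge2.3(n-3)+2\sqrt{1.68}-0.3>2.3n-4.7>\tfrac43n+1.$$

*Case $p=2$.* Now $q\ge5$. Hence $L\le h$, $a\ge N$, $b\ge8$ and $\delta\ge\frac12$. Also $2q^2>n^2$, so $\theta<\frac89$. By AM–GM,
$$\Sigma\ge1.2(n-2)+4-\tfrac12=1.2n+1.1>\tfrac89\big(\tfrac43n+1\big).\qquad\square$$

## 4. Before $t_1$

**Proposition 3.** *At $t_1$ we have $r>\mu_1h^2$.*

*Proof.* Let $y_+=\max(y,0)$ and $\varepsilon=\frac{q+5}{5p}$. Define the $C^1$ functions
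$$Q=\frac{p-1}{p}h^2-N\varepsilon y_+^2,\qquad \Phi=h\rho+zr-zQ .$$
(With $y^2/p$ in place of $\varepsilon y_+^2$, the function $\Phi$ would be a negative multiple of Chi's $P$.)

Since $Ny_+<h$, we have
$$Q>\Big(\frac{p-1}p-\frac\varepsilon N\Big)h^2=\mu_1h^2.$$
At $t_1$ we have $\Phi=z(r-Q)$. So it suffices to prove that $\Phi(t_1)\ge0$.

*Step 1: an identity.* Put
$$C=\frac{q-1}{p}y^2+\varepsilon y_+^2,\qquad B=2y(y+z)+C.$$
Substituting $h=pz+Ny$ shows that
$$NB=h^2+D-Q,\qquad NC=h^2-D-2zh-Q. \tag{6}$$
From (3) and $nh-pz=NH$ we obtain in turn
$$\begin{aligned}
(h\rho+zr)'&=(D-2zh)\rho-3zhr+4NHuz,\\
N(hy'-yh')&=p(zh'-hz')=p(NzB-\Phi),\\
hQ'&=2Q(D-r)-2p\varepsilon y_+(NzB-\Phi).
\end{aligned}$$
Therefore
$$\Phi'=(D-2zh-Q)\rho+\frac{zr}{h}(2Q-3h^2)+4NHuz+\frac{h^2-2D}{h}\,zQ+\frac{2p\varepsilon y_+z}{h}(NzB-\Phi).$$
In the fourth term substitute $zQ=h\rho+zr-\Phi$, and then use (6). The result is
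$$\Phi'+c\,\Phi=\frac{Nz}{h}\,S, \tag{7}$$
where
$$c=\frac{h^2-2D+2p\varepsilon y_+z}{h},\qquad S=4Hhu+\frac{Ch}{z}\rho+2p\varepsilon By_+z-2Br .$$

*Step 2: $S>0$ at every point of $(0,t_1)$ where $\Phi\le0$.* Recall that $\rho>0$ there.

If $y\le0$, then $B=\frac yp\big(2h-(q-1)y\big)\le0$. So $S>0$ by (4).

If $y>0$, then $C=\frac{6q}{5p}y^2$ and $B=2yL/p$, in the notation of Lemma 2. From $\Phi\le0$ we get $h\rho\le zQ\le\frac{p-1}pzh^2$, that is, $z\ge\frac{p\rho}{(p-1)h}$. Use this in the third term of $S$, and write $r=d+ku$ in the fourth. This gives
$$S\ \ge\ 4Wu+y^2X\rho-\frac{4yL}{p}\,d .$$
If $d\le0$, the right side is positive. If $d>0$, then AM–GM and Lemmas 1 and 2 give
$$4Wu+y^2X\rho\ \ge\ 4y\sqrt{WXu\rho}\ \ge\ 4yd\sqrt{eWX}\ >\ \frac{4yL}{p}\,d ,$$
so again $S>0$.

*Step 3: integration.* Suppose that $\Phi(t_1)<0$, and let $J(t)=\exp\int_{t_1}^tc/f_2$. By (7) and Step 2, $J\Phi$ is increasing wherever it is negative on $(0,t_1)$. Going backwards from $t_1$, we get
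$$J\Phi\le\Phi(t_1)<0\quad\text{on all of }(0,t_1].$$
As $t\to0$, condition (1) gives $y\to0$, $z\sim f_2(0)/t$, $h\sim pz$, $D\sim-pz^2$ and $\rho=O(t^{-2})$. Hence $\Phi=O(t^{-3})$ and $c/f_2\sim(p+2)/t$, so $J=t^{\,p+2+o(1)}$. Since $p\ge2$, we get $J\Phi\to0$, a contradiction. $\square$

## 5. After $t_1$: proof of the Theorem

Put $\kappa=\mu_1\mu_2$. Since $pN\ge2n-2\ge n+\frac35q$, we have $\mu\ge3\mu_2$, and so $\mu_1>\mu_2>0$. The definitions also give
$$2-\frac{4n}{k}=3\mu-1-\frac1N,\qquad 1-\mu-\frac1N=5\mu_2. \tag{8}$$
On $[t_1,t_0)$ define
$$s=\frac{h^2}{r},\qquad \Pi=(1-\mu_1s)(1-\mu_2s),\qquad V=\frac rh\,\Pi=\frac rh-\mu h+\kappa\frac{h^3}{r},\qquad \Theta=\rho+zV .$$

**Claim.** *At every point of $[t_1,t_0)$ where $s<1/\mu_1$, we have $V>0$ and $\Theta'\ge V\Theta$.*

*Proof.* Positivity of $V$ is clear. By (3),
$$\Theta'-V\Theta=zE,\qquad E:=V'+4nu-V^2-hV-2r-2\rho .$$
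We show that $E\ge0$.

Regard $V$ as a function of $(h,r)$. Since $\kappa s\le\mu_2\le\mu/3$,
$$\sigma:=-\partial_hV=\frac1s+\mu-3\kappa s\ \ge\ \frac1s,\qquad \partial_rV\le\frac1h .$$
Since $p\le N$,
$$D=\frac{(h-pz)^2}{N}-pz^2\le\frac{h^2-2pzh}{N}.$$
Using (3), we obtain
$$V'+4nu\ \ge\ \sigma r\Big(1-\frac sN\Big)+\frac{2r}{N}\cdot\frac{pz}{h}+4u\Big(n-\frac{pz}h\Big)\ \ge\ \sigma r\Big(1-\frac sN\Big)+\frac{4nr}{k}.$$
The last step uses $2/N\ge4/k$, the inequality $n-pz/h=NH/h>0$, and $u\ge r/k$ from Lemma 1.

Now drop the term $-2\rho\ge0$ from $E$, and expand using (8):
$$\begin{aligned}
\frac Er&\ge\Big(\frac1s+\mu-3\kappa s\Big)\Big(1-\frac sN\Big)-\frac{\Pi^2}{s}-\Pi-\Big(3\mu-1-\frac1N\Big)\\
&=(5\mu_2^2-\kappa^2s^2)\,s+\kappa\Big(2\mu-1+\frac3N\Big)s^2 .
\end{aligned}$$
Both terms are positive, because $\kappa s\le\mu_2$ and $N(2\mu-1)+3=n+2-2n/p>0$. $\square$

By Proposition 3, at $t_1$ we have $s<1/\mu_1$ and $\Theta=zV>0$. By the Claim, $\Theta\ge\Theta(t_1)$ for as long as $s<1/\mu_1$. The function $s$ cannot reach $1/\mu_1$ before $t_0$, since at the first such point we would have $V=0$ and $\Theta=\rho<0$. Hence
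$$\Theta\ge\Theta(t_1)>0\quad\text{on }[t_1,t_0). \tag{9}$$

Now let $t\to t_0$. Recall that $z(t_0)=0$, $r(t_0)>0$ and $h(t_0)\ge0$.

- If $h(t_0)>0$, then $V$ stays bounded, so $\Theta\to\rho(t_0)<0$.
- If $h(t_0)=0$, then $y$ and $D$ also vanish at $t_0$. By (3) and l'Hôpital's rule, $z/h\to-\rho(t_0)/r(t_0)$. Since $\Pi\to1$, we get $zV\to-\rho(t_0)$, so $\Theta\to0$.

Both cases contradict (9). This proves the Theorem. $\blacksquare$
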